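# A short proof of the price-of-anarchy bound for network creation with quality of service

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cord-Landwehr, Mäcker and Meyer auf der Heide introduced network creation games in which an edge of length $x\in[a,b]$ has price $p(x)$. Their main theorem bounds the price of anarchy of the $n$-player SUM-game by $O(\min\{n,\mu/a\})$, where $\mu=\min_x(p(x)+x)$. We prove this in a few lines, with constant $1$, from a single deviation. We also give a short proof of their matching lower bound and determine the exact worst case. For the MAX-game, we show that their $O(n^{1/3})$ bound does not hold uniformly in $p$: the worst case is exactly $n$. We prove a corrected bound that implies theirs for every fixed $p$.

## 1. Model, previous work and results

### The model

There are $n\ge2$ players, who are the vertices of a network. We are given an interval $[a,b]$ with $0<a\le b$ and a nonincreasing price function $p:[a,b]\to(0,\infty)$. In [1], $a$ and $b$ are written $\check\beta$ and $\hat\beta$.

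Each player buys edges from itself to other players. It chooses the length $x\in[a,b]$ of each edge and pays $p(x)$ for it. Edges are undirected, may be parallel, and can be used by everyone. Let $d$ be the shortest-path distance, which is infinite between different components. The cost of player $v$ is the total price of its edges plus

- $\sum_u d(v,u)$ in the **SUM-game**;
- $\operatorname{ecc}(v)=\max_u d(v,u)$ in the **MAX-game**.

The *social cost* is the sum of the players' costs, and OPT is its infimum over all strategy profiles. An *equilibrium* is a profile in which no player can lower its cost by changing its own set of edges. The *price of anarchy*, PoA, is the supremum of the social costs of equilibria, divided by OPT.

As in [1], let $x^*$ minimize $p(x)+x$, and put
$$\mu=p(x^*)+x^*.$$

### Previous work

Fabrikant et al. [2] introduced the SUM-game with unit lengths, and Demaine et al. [3] introduced the MAX-game. The model above is due to Cord-Landwehr, Mäcker and Meyer auf der Heide [1], and is also treated in the thesis [4]. All comparisons below are with the full version of [1], which states the following bounds.

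- **Theorem 2.7 (the main theorem).** $\mathrm{PoA}_{\rm SUM}=O(\min\{n,\mu/a\})$.
- **Theorem 2.9.** This is tight up to a constant if $x^*=b$, $p(b)\le a$ and $p(a)\le b$.
- **Theorem 3.5.** $\mathrm{PoA}_{\rm MAX}=O(1+n^{1/3})$.

The simplest earlier proof of the main theorem that I know is the one in [1]. It has four parts:

1. A bound on edge prices in equilibrium, followed by a shortest-path-tree deviation adapted from Albers et al. [5] (Lemma 2.5).
2. A bound on edge lengths in equilibrium, followed by a diameter bound obtained by summing gains along a path (Lemma 2.6).
3. A lower bound on social cost in terms of the number of edges (Lemma 2.1).
4. A case analysis combining these estimates.

For the unit-length MAX-game, the price of anarchy is $2^{O(\sqrt{\log n})}$ [3, 6]. Schlegel [7] recently proved a lower bound of $2^{\sqrt{\log_2 n}-O(\log\log n)}$ at edge price $1$, for infinitely many $n$.

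### What is new

The main contribution is the proof in Section 2 that
$$\mathrm{PoA}_{\rm SUM}\le\min\{n,\mu/a\}.$$
It uses one deviation, no auxiliary lemma and no case analysis. It needs no information about the edges or the diameter of an equilibrium.

The other sections cover the remaining two statements.

- Section 3 reproves the tightness theorem with constant $1/4$. It also finds the exact worst-case price of anarchy for given $n$, $a$ and $\mu$.
- Section 4 shows that the MAX bound is false if its constant is to be independent of $p$. It then proves a corrected bound by adapting the ball-growth method of [3].

No proof below relies on a cited result.

## 2. The main theorem

**Theorem 1.** *For every price function and every $n\ge2$,*
$$\mathrm{PoA}_{\rm SUM}\le\min\{n,\ \mu/a\}.$$

**Proof.** Any player can replace its edges by one edge of length $x^*$ to each other player. Its cost is then at most $(n-1)\mu$. So every equilibrium has social cost at most $n(n-1)\mu$.

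Distinct vertices are always at distance at least $a$, so $\mathrm{OPT}\ge n(n-1)a$. This gives the bound $\mu/a$.

In any connected network, take a shortest-path tree with root $z$. For $v\ne z$, let $x_v$ be the length of the edge from $v$ to its parent. These $n-1$ edges are distinct, and $d(v,z)\ge x_v$. Hence the social cost is at least
$$\sum_{v\ne z}\bigl(p(x_v)+d(v,z)\bigr)\ \ge\ \sum_{v\ne z}\bigl(p(x_v)+x_v\bigr)\ \ge\ (n-1)\mu. \tag{1}$$
So $\mathrm{OPT}\ge(n-1)\mu$, which gives the bound $n$. ∎

Buying one direct edge to bound one distance is a standard device; see, for example, [8, Lemma 1]. Replacing the *whole* strategy by direct edges bounds the player's spending and its distances at once. This is why the first two parts of the original proof are unnecessary.

The proof does not use monotonicity of $p$. Moreover, the deviation guarantees cost at most $(n-1)\mu$ whatever the others do. The same bound therefore holds for the expected social cost of mixed and coarse correlated equilibria.

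## 3. Tightness in the SUM-game

Let $K(b)$ be any profile in which each pair of players is joined by exactly one edge, of length $b$. Ownership is arbitrary. We use the following observation in both games.

> **(∗)** If only player $u$ deviates from $K(b)$, then every simple path from $u$ with at least two edges has length at least $a+b$.

Indeed, the second edge of such a path is not incident to $u$, so it still has length $b$.

The next result is [1, Theorem 2.9] with an explicit constant. The two networks being compared are those of [1].

**Theorem 2.** *Suppose that $\mu=p(b)+b$ and $p(b)\le a$. Then $K(b)$ is a SUM equilibrium. If also $p(a)\le b$, then*
$$\mathrm{PoA}_{\rm SUM}\ge\tfrac14\min\{n,\mu/a\}.$$

**Proof.** Split the cost of a player $u$ into one term for each $v\ne u$, namely $d(u,v)$ plus the prices of the edges that $u$ buys to $v$. In $K(b)$ this term is $\mu$ if $u$ owns the edge $uv$, and $b<\mu$ if $v$ owns it.

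After a deviation of finite cost, a shortest $u$–$v$ path is of one of three kinds.

- It is a single edge bought by $u$, of some length $x$. The term is at least $p(x)+x\ge\mu$.
- It is a single edge bought by $v$. The term is at least $b$, its old value.
- It has at least two edges. By (∗), the term is at least $a+b\ge\mu$.

No term decreases, so $K(b)$ is an equilibrium.

Since $p(b)\le a\le b$, its social cost is
$$n(n-1)\bigl(b+p(b)/2\bigr)\ge\tfrac34\,n(n-1)\mu.$$
If $p(a)\le b$, a star with edges of length $a$ has social cost
$$(n-1)\bigl(p(a)+2(n-1)a\bigr)\le3(n-1)\max\{\mu,na\}.$$
Dividing gives the claim. ∎

Accounting for the optimum pair by pair, as in [1, 2], gives the exact worst case.

**Theorem 3.** *Fix $n\ge2$ and $\mu>a>0$. The supremum of $\mathrm{PoA}_{\rm SUM}$ over all instances with these values of $n$, $a$ and $\mu$ is*
$$\frac{n\mu}{\mu+a+(n-2)\min\{2a,\ (\mu+a)/2\}}.$$

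**Proof.** In a connected network, charge each unordered pair twice its distance plus the prices of the edges joining it. The charges sum to the social cost.

If a single edge, of length $x$, is a shortest path for the pair, the charge is at least $p(x)+2x\ge\mu+a$. Otherwise it is at least $4a$. The edges of a shortest-path tree supply $n-1$ pairs of the first kind. Therefore
$$\mathrm{OPT}\ge(n-1)(\mu+a)+\binom{n-1}{2}\min\{4a,\ \mu+a\}. \tag{2}$$
Equilibria cost at most $n(n-1)\mu$, so the upper bound follows.

Conversely, let $0<\varepsilon\le\min\{a,\mu-a\}$, and take $b=\mu-\varepsilon$ and $p(x)=\mu-x$. By Theorem 2, $K(b)$ is an equilibrium. Its social cost is $n(n-1)(\mu-\varepsilon/2)$. The cheaper of the star and the complete graph, both with all lengths $a$, attains (2). Let $\varepsilon\to0$. ∎

## 4. The MAX-game

Since $\operatorname{ecc}(v)\ge d(v,z)$, estimate (1) also applies to the MAX-game. Thus
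$$\mathrm{OPT}_{\rm MAX}\ge(n-1)\mu. \tag{3}$$

### The worst case is $n$

**Theorem 4.** *Always $\mathrm{PoA}_{\rm MAX}\le n$. For $b\ge1$ and the price function*
$$p(x)=\frac{b+1-x}{n-1}\qquad\text{on }[1,b],$$
*we have*
$$\mathrm{PoA}_{\rm MAX}\ge\frac{n(b+1/2)}{b+2n-1}.$$
*This exceeds $n/3$ when $b=n-1$, and it tends to $n$ as $b\to\infty$.*

**Proof.** By buying an edge of length $x^*$ to everyone, a player can secure cost at most $(n-1)p(x^*)+x^*\le(n-1)\mu$. With (3), this gives the upper bound.

For the stated price function, we show that $K(b)$ is a MAX equilibrium. A player $u$ that owns $k$ edges has cost
$$b+k\,p(b)=b+\frac{k}{n-1}\le b+1.$$
Consider a deviation of finite cost, and let $y$ be the new eccentricity of $u$. If some shortest path from $u$ has at least two edges, then $y\ge b+1$ by (∗), and $u$ has not gained. Otherwise, $u$ reaches every other player by a shortest path consisting of one edge, so $1\le y\le b$.

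- If $y<b$, then $u$ itself buys all $n-1$ of these edges, and each has length at most $y$. Its cost is at least $(n-1)p(y)+y=b+1$.
- If $y=b$, then $u$ must still buy an edge to each of the $k$ players that own no edge to $u$. Its cost is at least $b+k\,p(b)$.

So $K(b)$ is an equilibrium. Its social cost is $nb+n/2$, whereas a star with edges of length $1$ has social cost at most $b+2n-1$. ∎

Thus [1, Theorem 3.5] cannot hold with a constant independent of the price function and its domain. The gap is in [1, Lemma 3.4], which asserts that equilibria have diameter $O\bigl((p(x)^2xn)^{1/3}+x\bigr)$ for every $x\in[a,b]$. In our example with $b=n-1$ and $x=1$, this would be $O(n^{1/3})$, but the diameter is $n-1$. The proof of that lemma needs long shortest paths to contain a vertex in each distance window $(kx,(k+1)x]$. An edge longer than $x$ can skip such a window.

### A corrected upper bound

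**Theorem 5.** *For every price function and every integer $t\ge1$,*
$$\mathrm{PoA}_{\rm MAX}\le2+6\cdot5^{t-1}\max\{b/\mu,\ n^{1/t}\}.$$

The proof adapts known arguments. Step 1 is the tree deviation of [5], used for the MAX-game in [1]; compare also the radius estimate in [6]. Step 2 is a weighted form of the growth lemma of [3]. Step 3 iterates it a prescribed number of times, as in [7, Proposition 2.1].

**Proof.** Fix an equilibrium. It is connected, because every player can secure a finite cost. Let $R=\min_v\operatorname{ecc}(v)$.

*Step 1: the social cost is at most $nR+2(n-1)\mu$.*

The owner of an edge can change its length to $x^*$, raising its own eccentricity by at most $x^*$. Hence every edge has price at most $p(x^*)+x^*=\mu$.

Let $T$ be a shortest-path tree rooted at a vertex $z$ of eccentricity $R$. A player $v\ne z$ can keep only its edges in $T$ and add an edge of length $x^*$ to $z$. The tree stays intact, so the equilibrium cost of $v$ is at most $R+\mu$ plus the price of its edges in $T$. The same holds for $z$ without the term $\mu$.

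The edges of $T$ have total price at most $(n-1)\mu$, so summing over the players proves the claim. By (3), the ratio of the social cost to OPT is at most $2+2R/\mu$.

*Step 2: balls grow quickly.*

Let $B(v,r)=\{w:d(v,w)\le r\}$ and $f(r)=\min_v|B(v,r)|$. We claim that
$$f(5r)\ge\frac r\mu\,f(r)\qquad\text{whenever } b\le r\le R/3. \tag{4}$$

Fix $v$, and choose an inclusion-maximal set $C\subseteq B(v,4r)$ whose pairwise distances exceed $2r$. Suppose that $v$ adds an edge of length $x^*$ to each vertex of $C\setminus\{v\}$. By maximality, $v$ then reaches every vertex of $B(v,4r)$ within distance
$$x^*+2r\le x^*+\operatorname{ecc}(v)-r.$$
Here $d$, $B$ and $\operatorname{ecc}$ always refer to the network before the deviation.

For $w\notin B(v,4r)$, let $y$ be the last vertex in this ball on a shortest $v$–$w$ path. Then $d(v,y)>4r-b\ge3r$. So the new distance from $v$ to $w$ is at most
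$$x^*+2r+d(y,w)\le x^*+\operatorname{ecc}(v)-r.$$

Thus the eccentricity of $v$ falls by at least $r-x^*$, at an extra price of at most $|C|\,p(x^*)$. The equilibrium condition gives
$$r\le x^*+|C|\,p(x^*)\le|C|\,\mu.$$
The balls $B(c,r)$ with $c\in C$ are disjoint and lie in $B(v,5r)$. This proves (4).

*Step 3: iterate.*

Put $r=\max\{b,\ \mu n^{1/t}\}$. Every vertex has a neighbour within distance $b$, so $f(r)\ge2$. If $R\ge3\cdot5^{t-1}r$, we may apply (4) at the radii $r,5r,\dots,5^{t-1}r$ to get
$$n\ge f(5^tr)\ge(r/\mu)^tf(r)\ge2n,$$
a contradiction. Hence $R<3\cdot5^{t-1}r$, and Step 1 completes the proof. ∎

**Consequences.** Taking $t=3$ gives
$$\mathrm{PoA}_{\rm MAX}\le2+150\max\{b/\mu,\ n^{1/3}\}.$$
So the $O(n^{1/3})$ bound of [1] holds for every fixed price function. It holds with an absolute constant as soon as $n\ge(b/\mu)^3$.

The term $b/\mu$ is necessary. In the example of Theorem 4 we have $\mu=1+b/(n-1)$. The star costs at most $2n\mu$ and the equilibrium costs at least $nb$, so $\mathrm{PoA}_{\rm MAX}\ge b/(2\mu)$.

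Finally, taking $t=\lceil\sqrt{\log_2n}\,\rceil$ gives
$$\mathrm{PoA}_{\rm MAX}\le(1+b/\mu)\,2^{O(\sqrt{\log n})}.$$
This extends the unit-length bound of [3, 6] to every fixed price function. By Schlegel's lower bound [7], which is the case $a=b=1$ and $p(1)=1$, the order $\sqrt{\log n}$ of the exponent cannot be improved.
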